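\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\trans}{\textsc{L-BinPack}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Lsh}[7]{\filldraw[fill=#1,fill opacity=.6,shift={(#2,#3)}]
  (0,0)--(#4,0)--(#4,#7)--(#6,#7)--(#6,#5)--(0,#5)--cycle;}

\title{Online Packing of L-Shapes: A Short Proof of a Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rectangles can be packed online into unit bins with a constant competitive
ratio, but a single reflex corner changes the picture. Gerlach, Hennies, and
Kleist proved a lower bound of $\Omega(n/\log n)$ on the asymptotic competitive
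ratio for packing $n$ L-shapes by translation. We give a simpler proof, which
consists of one binary search and needs no auxiliary problem. It also removes
the logarithm: every deterministic online algorithm can be forced to open $n$
bins for $n$ L-shapes that fit together in one. Hence no algorithm improves on
using a new bin for every item, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

In online bin packing, objects arrive one at a time, and each must be given a
final position in a unit square before the next one is known. How much this lack
of foresight costs depends on the shape of the objects. For axis-parallel
rectangles, it costs a constant factor~\cite{HCTZZ}. For convex polygons under
translation, no constant factor is achievable~\cite{AABK}.

In this note, we consider \emph{L-shapes}, the simplest orthogonal polygons after
rectangles; see Figure~\ref{fig:L}(a). Following Gerlach, Hennies, and
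Kleist~\cite{GHK}, we write \trans{} for the problem of packing a sequence of
L-shapes online, by translation, into as few unit bins as possible.

\paragraph{Bin packing of 6-gons.}
The main lower bound of~\cite[Theorem~2]{GHK} says that every online algorithm
for \trans{} has asymptotic competitive ratio $\Omega(n/\log n)$, where $n$ is
the number of items. Opening a bin for each item gives ratio $n$, and it was left
open whether one can do better. We prove their theorem in the following sharp
form.

\begin{theorem}\label{thm:main}
For every deterministic online algorithm $\alg$ for \trans{} and every $n\ge2$,
there is a sequence of $n$ L-shapes that fit into one bin and for which $\alg$
uses $n$ bins. In particular, the asymptotic competitive ratio of $\alg$ is at
least $n-O(1)$, and thus in $\Omega(n/\log n)$.
\end{theorem}

The proof in~\cite{GHK} introduces a sorting game on arrays, bounds how many
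numbers an array can receive by tracking its free slots, characterizes the
one-bin packings of a family of L-shapes, and rounds coordinates to turn a
packing algorithm into a player of the game. We need no game, no count of the
items in a bin, and no rounding. Our adversary does not even look at which bin is
used. It compares one coordinate with one threshold per item, and any two of its
items would overlap if they shared a bin.

\paragraph{Higher complexity and randomization.}
Two small changes to the construction give the following. Part~(i) is a new proof
of~\cite[Theorem~5]{GHK}, for which a separate construction was used there.

\begin{corollary}\label{cor:ext}
Let $n\ge 2$.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} also holds with orthogonally convex orthogonal
8-gons in place of L-shapes.
\item[(ii)] For every randomized online algorithm for \trans, there is a fixed
sequence of $n$ L-shapes that fit into one bin and for which the algorithm uses
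at least $(n+1)/2$ bins in expectation.
\end{enumerate}
\end{corollary}

\paragraph{Organization.}
Section~\ref{sec:related} reviews earlier work, including the ideas that we
borrow, and Section~\ref{sec:notions} fixes notation. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:main} and Corollary~\ref{cor:ext} in
Section~\ref{sec:ext}. The proofs do not use any outside results.

\subsection{Related work}\label{sec:related}

\paragraph{Rectangles and convex polygons.}
For rectangles, the best asymptotic competitive ratio is at least $1.91$ by
Epstein~\cite{Epstein} and at most $2.56$ by Han, Chin, Ting, Zhang, and
Zhang~\cite{HCTZZ}. For convex polygons, Aamand, Abrahamsen, Beretta, and
Kleist~\cite{AABK} derive a lower bound of $\Omega(\sqrt{\log n/\log\log n})$
from an online sorting problem. Aamand, Abrahamsen, Bartlmae, Khan, Kleist, and
T\'oth~\cite{AABKKT} give an $O(\delta^{-1}\log^2 n)$-competitive algorithm for
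convex polygons of horizontal span at most $1-\delta$.

\paragraph{Orthogonal polygons.}
The closest work is~\cite{GHK}, and we know of no other proof of its lower bound
for L-shapes. We take two ideas from it. The first is to prescribe the order of
L-shapes in a bin by giving their horizontal arms geometrically decreasing
thicknesses, with an equally small amount of vertical play. The second comes from
its lower bound of $n$ for Z-shaped 8-gons. There, the adversary halves an
interval depending on whether the last item went to the left or to the right, and
one shows that all items conflict pairwise. On the positive side, \cite{GHK}
gives constant competitive algorithms for L-shapes that are symmetric or small.

\paragraph{Adaptive item sizes.}
Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin~\cite[Section~3]{BBDEL} prove
lower bounds for bin packing with cardinality constraints by running a binary
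search on the \emph{exponents} of the item sizes, which leaves a multiplicative
gap at the end. We use this device as well. What we add is to let the two ends of
the search interval determine the thickness of the vertical arm and the
horizontal play of an L-shape, while its midpoint determines the order.

\section{Notions: competitive analysis and objects}\label{sec:notions}

\paragraph{Competitive analysis.}
Let $\alg(I)$ be the number of bins that an online algorithm $\alg$ uses on a
sequence $I$, and let $\OPT(I)$ be the smallest number of bins that can hold $I$.
Items in the same bin must have disjoint interiors. As in~\cite{GHK}, $\alg$ has
\emph{asymptotic competitive ratio} $f$ if there is a constant $\beta$ with
$\alg(I)\le f(|I|)\cdot\OPT(I)+\beta$ for all $I$. The ratio is \emph{absolute}
if this holds with $\beta=0$.

\paragraph{Objects.}
An L-shape has arm lengths $\ell_x,\ell_y$ and thicknesses $0<w_x<\ell_x$ and
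$0<w_y<\ell_y$. When placed at $(x,y)$, it is the union of its \emph{horizontal
arm} and its \emph{vertical arm},
\[
  [x,x+\ell_x]\times[y,y+w_y]
  \qquad\text{and}\qquad
  [x,x+w_x]\times[y,y+\ell_y].
\]
Its \emph{reflex corner} is $(x+w_x,y+w_y)$. To avoid fractions, we scale the bin
to $[0,S]^2$; dividing all lengths by $S$ restores the unit bin. Positions always
refer to the item's own bin. The L-shape lies in its bin exactly if
$0\le x\le S-\ell_x$ and $0\le y\le S-\ell_y$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
  \begin{scope}
    \Lsh{gray!50}{0.4}{0.45}{2.3}{2.1}{0.35}{0.45}
    \fill (0.4,0.45) circle (1.4pt) node[below left] {$(x,y)$};
    \node[below] at (1.55,0.45) {$\ell_x$};
    \node[left]  at (0.4,1.5) {$\ell_y$};
    \node[above] at (0.575,2.55) {$w_x$};
    \node[right] at (2.7,0.675) {$w_y$};
    \node at (1.5,-0.4) {(a)};
  \end{scope}
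  \begin{scope}[xshift=4.3cm]
    \draw (0,0) rectangle (3,3);
    \Lsh{blue!40}{0.2}{0.4}{2.3}{2.5}{0.15}{0.45}
    \Lsh{orange!70}{0.7}{0.1}{2.1}{2.8}{0.35}{0.15}
    \node at (2.1,1.05) {$L$};
    \node at (1.3,2.5) {$L'$};
    \node at (1.5,-0.4) {(b)};
  \end{scope}
  \begin{scope}[xshift=8.6cm]
    \draw (0,0) rectangle (3,3);
    \Lsh{orange!70}{0}{0.1}{2.1}{2.9}{0.25}{0.1}
    \Lsh{green!50}{0.3}{0.2}{2.5}{2.8}{0.2}{0.2}
    \Lsh{blue!40}{0.6}{0.4}{2.1}{2.6}{0.12}{0.4}
    \node at (1.5,-0.4) {(c)};
  \end{scope}
\end{tikzpicture}
\caption{(a) An L-shape. (b) The overlap in Lemma~\ref{lem:online}. (c) The
packing in Lemma~\ref{lem:offline}. The drawings are not to scale.}
\label{fig:L}
\end{figure}

\section{Lower bound for L-shapes -- Proof of Theorem~\ref{thm:main}}
\label{sec:main}

The idea is as follows. L-shapes with long arms can share a bin only if they are
nested, and the vertical parameters dictate the order of the nesting. If $\alg$
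places an item far to the left, then all later items belong on its left, but are
too thick to fit there. Otherwise, all later items belong on its right, but are
too long to fit there.

\subsection{The adversary}

Fix $\alg$ and $n\ge2$, and let $S:=3n^{2^n}$. Start with $[a,b]:=[0,2^n]$ and
repeat the following $n$ times.
\begin{enumerate}
\item Let $m:=(a+b)/2$, and present the L-shape with
\[
  w_x=n^a,\qquad \ell_x=S-n^b,\qquad w_y=2^{-m},\qquad \ell_y=S-2^{-m}.
\]
\item Let $(x,y)$ be the position chosen by $\alg$. If $x<n^m$, continue with the
upper half $[m,b]$. Otherwise, continue with the lower half $[a,m]$.
\end{enumerate}
The intervals are nested and the midpoints $m$ are distinct integers. After the
last round, the interval is $[c,c+1]$ for some integer $c$. All thicknesses are
at most $S/3$ and all arm lengths are at least $2S/3$, so the items are indeed
L-shapes. An item lies in its bin exactly if
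\begin{equation}\label{eq:range}
  0\le x\le n^b \qquad\text{and}\qquad 0\le y\le 2^{-m}.
\end{equation}
In particular, $x,y\le S/3$. When we compare two items $L$ and $L'$, primed
symbols refer to $L'$.

\subsection{Online and offline packings}

\begin{lemma}\label{lem:online}
The algorithm $\alg$ puts no two items into the same bin.
\end{lemma}

\begin{proof}
Suppose that $L$ and $L'$ share a bin, where $m<m'$. If $L$ came first, then the
adversary chose the upper half after $L$, so $x<n^m\le n^{a'}=w'_x$. If $L'$ came
first, then it chose the lower half after $L'$, so $x\le n^b\le n^{m'}\le x'$.
Moreover, $y'\le2^{-m'}<2^{-m}=w_y$ by~\eqref{eq:range}. In both cases, we obtain
\[
  x<x'+w'_x \qquad\text{and}\qquad y'<y+w_y .
\]
Since coordinates are at most $S/3$ and arm lengths at least $2S/3$, we also have
\[
  x'<x+\ell_x \qquad\text{and}\qquad y<y'+\ell'_y .
\]
These four inequalities say that the horizontal arm of $L$ and the vertical arm
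of $L'$ have a common interior point, as in Figure~\ref{fig:L}(b). This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:offline}
All $n$ items fit into one bin.
\end{lemma}

\begin{proof}
Every item has $a\le c$ and $b\ge c+1$. Number the items $r=0,\dots,n-1$ by
decreasing $m$, and place item $r$ at $(r\cdot n^c,\,2^{-m})$; see
Figure~\ref{fig:L}(c). As $r\cdot n^c<n^{c+1}\le n^b$, each item lies in the bin
by~\eqref{eq:range}. If $L$ precedes $L'$ in this numbering, then
\[
  x+w_x\le x+n^c\le x' \qquad\text{and}\qquad y+w_y=2^{1-m}\le 2^{-m'}=y'.
\]
So $L'$ lies in the quadrant above and to the right of the reflex corner of $L$,
and their interiors are disjoint.
\end{proof}

By the two lemmas, the presented sequence $I$ has $\alg(I)=n$ and $\OPT(I)=1$. If
$\alg$ has asymptotic competitive ratio $f$ with additive constant $\beta$, then
$f(n)\ge n-\beta$ for all $n\ge 2$. This proves Theorem~\ref{thm:main}.\qed

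\section{8-gons and randomized algorithms -- Proof of Corollary~\ref{cor:ext}}
\label{sec:ext}

\begin{proof}[Proof of (i)]
Before presenting an item, cut a rectangle of width $1$ and height $w_y/2$ out of
the upper right corner of its horizontal arm. The result is a staircase with
eight vertices, which is orthogonally convex. It has the same bounding box as the
L-shape, so~\eqref{eq:range} is unchanged. It is a subset of the L-shape, so
Lemma~\ref{lem:offline} still holds. Finally, it contains the vertical arm and
the horizontal arm shortened by $1$. Since $\ell_x-1>S/3$, the proof of
Lemma~\ref{lem:online} applies to these two rectangles.
\end{proof}

\begin{proof}[Proof of (ii)]
In Step~2, choose the half by a fair coin. The resulting random sequence does not
depend on the algorithm. It always fits into one bin, because
Lemma~\ref{lem:offline} holds however the halves are chosen. Call an item
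\emph{blocking} if the coin tossed after it selects the half that Step~2
prescribes. This has probability $1/2$, as the coin is independent of the
position of the item. The proof of Lemma~\ref{lem:online} uses the rule of Step~2
only for the earlier of the two items, so a blocking item shares its bin with no
later item. Thus the last item and the blocking items among the first $n-1$ all
lie in different bins. The expected number of bins is therefore at least
$1+(n-1)/2$, and some fixed outcome of the coins attains at least this average.
\end{proof}

\section{Conclusion and open problems}

The best absolute competitive ratio of a deterministic algorithm for \trans{} is
exactly $n$, and neither an additive constant nor randomization changes its order
of growth. Thus orthogonal polygons are as hard as possible for online bin
packing as soon as they have six vertices.

Our adversary relies on the walls of the bin to limit the horizontal play, so it
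does not apply to strip packing. There, the lower bound of $\Omega(n/\log n)$
from~\cite[Corollary~4(i)]{GHK} remains the best that we know. Is it tight?
Moreover, our L-shapes, like those in~\cite{GHK}, may need exponentially many
bits when written in binary. It would be interesting to determine the best
competitive ratio for L-shapes with coordinates of polynomial bit length.

\end{document}
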